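\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\idz}{\mathsf{I}\Delta_0}
\newcommand{\bso}{\mathsf{B}\Sigma_1}
\newcommand{\Stwo}{\mathsf{S}^{i+1}_2}
\newcommand{\Ttwo}{\mathsf{T}^{i}_2}
\newcommand{\pv}{\mathsf{PV}}
\newcommand{\Seq}{\mathsf{Seq}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tle}{\trianglelefteqslant}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\alm}{\vDash^{*}}
\newcommand{\dn}{\!\downarrow}
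\newcommand{\vv}{\overline{v}}
\newcommand{\xx}{\overline{x}}
\newcommand{\yy}{\overline{y}}

\title{Non-speedup results for collection and length induction over bounded arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\bso$ is polynomially simulated by $\idz$ with respect to $\Pi_2$ sentences. This was previously known only in the presence of exponentiation, and it settles the remaining case of a question of Clote, H\'ajek and Paris. We also prove that Buss's theory $\Stwo$ is polynomially simulated by $\Ttwo$ with respect to $\forall\Sigma^b_{i+1}$ sentences. Both arguments have two steps. The first, common to both, is a forcing interpretation showing that in any theory with a coding of sequences, the assumption that the numbers have a proper cut can be removed from proofs in polynomial time.
\end{abstract}

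\section{Introduction}

Fragments of arithmetic often come in pairs, in which the stronger theory is more convenient to work in but proves no new sentences of low complexity. By a theorem of Paris \cite{Paris} and H.~Friedman, the collection scheme $\mathsf{B}\Sigma_{n+1}$ is $\Pi_{n+2}$-conservative over $\mathsf{I}\Sigma_n$ for every $n\geq0$. In particular, $\bso$ is $\Pi_2$-conservative over $\idz$; see also \cite{Buss87}. By a theorem of Buss \cite{Buss90}, the length induction theory $\Stwo$ is $\forall\Sigma^b_{i+1}$-conservative over $\Ttwo$.

Such theorems leave open how much longer the proofs in the weaker theory have to be. Model-theoretic arguments give no explicit bound, and cut elimination gives a tower of exponentials. Sometimes the tower is unavoidable, as for $\mathsf{ACA}_0$ over $\mathsf{PA}$; see \cite{Pudlak}. The best possible outcome is that $T_1$ is \emph{polynomially simulated by $T_2$ with respect to $\Gamma$}, which means that some polynomial-time algorithm turns every $T_1$-proof of a sentence from $\Gamma$ into a $T_2$-proof of the same sentence.

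For collection, the problem goes back to Clote, H\'ajek and Paris \cite{CHP}. They proved the Paris--Friedman theorem in $\idz$ plus the totality of superexponentiation, and asked whether bounded arithmetic would suffice. A positive answer requires a polynomial bound on the growth of proofs. Ko\l{}odziejczyk, Wong and Yokoyama gave a positive answer for $n\geq1$.

\begin{theorem}[\cite{KWY}]\label{thm:kwy}
For every $n\geq0$, the theory $\mathsf{B}\Sigma_{n+1}+\mathsf{exp}$ is polynomially simulated by $\mathsf{I}\Sigma_n+\mathsf{exp}$ with respect to $\Pi_{n+2}$ sentences. The conservation is provable in Cook's theory $\pv$.
\end{theorem}

The axiom $\mathsf{exp}$ is redundant when $n\geq1$, but not when $n=0$, and as far as we know this last case has remained open. Without $\mathsf{exp}$ the usual tools are missing: no truth definition for bounded formulas is known, and it is not known whether $\idz$ is finitely axiomatizable. The more recent simulation results \cite{Kowalik,KS,LHP} also concern base theories that contain $\mathsf{exp}$. Our main result settles the case $n=0$.

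\begin{theorem}\label{thm:collection}
$\bso$ is polynomially simulated by $\idz$ with respect to $\Pi_2$ sentences.
\end{theorem}

The simulation is verifiable in $\pv$ (Corollary~\ref{cor:pv}), and it also works over $\idz+\Omega_1$. The same method applies to Buss's theorem, for which we know of no earlier bound better than the one given by cut elimination.

\begin{theorem}\label{thm:buss}
For every $i\geq0$, the theory $\Stwo$ is polynomially simulated by $\Ttwo$ with respect to $\forall\Sigma^b_{i+1}$ sentences.
\end{theorem}

Our starting point is Kowalik's proof \cite{Kowalik} that the chain-antichain principle gives no significant speedup over $\mathsf{RCA}^*_0$. Her idea is to split the argument in two. A generic ultrapower, presented as a forcing interpretation, replaces the use of compactness and supplies a number above a distinguished cut $\II$. A model of the stronger theory is then built inside the ultrapower, with $\II$ in the role of $\omega$. Her ultrapower is made of second-order objects and is tailored to one particular cut. We show that the first step can be carried out in any theory that codes sequences, and that it can be made to preserve sentences of all complexities. The sentences $\Seq(N)$ and $\PC(N)$ below are defined in Section~\ref{sec:prelim}. The first says that there are sequences indexed by $N$, and the second says that a new predicate $\II$ is a proper cut of $N$.

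\begin{theorem}\label{thm:cut}
Let $T$ be a theory in a finite language $\LL$, and suppose that $T$ proves $\Seq(N)$. Then $T+\PC(N)$ is polynomially simulated by $T$ with respect to all $\LL$-sentences.
\end{theorem}

Forcing interpretations were introduced by Avigad \cite{Avigad96} and systematized in \cite{KWY}, where an auxiliary predicate for a cut is also used. Avigad used coded finite sequences as conditions in order to eliminate Skolem functions \cite{Avigad03}, and he added nonstandard numbers by forcing over theories of higher types \cite{Avigad05}. Our second step for Theorem~\ref{thm:buss} is a quantitative form of the model-theoretic proofs of Buss's theorem in \cite{Zambella,Avigad02}.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:forcing} recalls forcing interpretations. Section~\ref{sec:main} has four parts. The first proves Theorem~\ref{thm:cut}. The next two contain the second steps for collection and for length induction. The last assembles the proofs and gives an application to choice principles.

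\section{Preliminaries}\label{sec:prelim}

We refer to \cite{HP,Krajicek} for fragments of arithmetic and to \cite{Pudlak} for proof size. Proofs are Hilbert-style, with $\neg$, $\Rightarrow$, $\forall$ and equality as primitives. Their size is the number of symbols. A theory is a set of sentences, and the languages of the theories whose proofs we transform are finite. The following operations on proofs take polynomial time, and we use them freely:
\begin{itemize}
\item applying the deduction theorem;
\item replacing a constant that does not occur in the axioms by a variable;
\item substituting a formula for a relation symbol;
\item relativizing quantifiers to a definable class;
\item replacing function symbols by their graphs, and translating back.
\end{itemize}
A \emph{template} is a fixed derivation with blanks for formulas and tuples of variables. Filling in a template also takes polynomial time.

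The theory $\idz$ consists of the axioms for the nonnegative parts of discretely ordered rings and the induction scheme for bounded formulas. The theory $\bso$ adds the collection scheme for $\Sigma_1$ formulas. We write $\nn$ for the numbers of a formal theory, and $\omega$ for the standard numbers.

\begin{definition}
Fix formulas intended to define a class $N$, a relation $<$ on $N$, and a total function $(w,i)\mapsto w[i]$ on the whole universe. The sentence $\Seq(N)$ says that they do so and that:
\begin{enumerate}[(S1)]
\item $<$ is a linear order on $N$ with a least element $0$, in which every $i$ has an immediate successor $i+1$;
\item for all $w,x$ and all $k\in N$ there is $w'$ such that $w'[k]=x$ and $w'[i]=w[i]$ for all $i<k$.
\end{enumerate}
A \emph{cut of $N$} is a subclass of $N$ that contains $0$ and is closed downwards and under successor. It is \emph{proper} if it is not all of $N$. The sentence $\PC(N)$ says that $\II$ is a proper cut of $N$, where $\II$ is a new unary relation symbol.
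\end{definition}

In this context $x<y$ always implies $x,y\in N$. The sentence $\Seq(N)$ is a weak form of sequentiality, and it is inherited by every definable cut of $N$. Both $\idz$ and the theories $\Ttwo$ prove $\Seq(\nn)$. To see this, read $w$ as a list of pairs (see \cite[Section V.3]{HP}), and let $w[i]$ be the second coordinate of the last pair whose first coordinate is $i$, or $0$ if there is no such pair. For (S2), append $\langle k,x\rangle$.

Fix $i\geq0$. We include the function $\lfloor x/2^y\rfloor$ in Buss's language, so that $\mathsf{T}^0_2$ is the theory studied in \cite{Jerabek}. We write $|x|$ for the binary length of $x$, and $\underline e$ for the binary numeral of $e$. A function or predicate is \emph{feasible} if it is given by a standard polynomial-time algorithm with an oracle from $\Sigma^p_i$. The theory $\Ttwo$ has a universally axiomatized definitional extension $\pv_{i+1}$, which has symbols for the feasible functions and proves induction for feasible predicates \cite{Buss90,KPT,Jerabek}. In particular, $\Ttwo$ can reason about oracle computations whose running time is a length. We use three standard facts; see \cite[Section V.4]{HP} and \cite[Chapter 5]{Krajicek}.

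\begin{enumerate}[(B1)]
\item If $M\vDash\Ttwo$ and $K\subseteq M$ is closed under the feasible functions, then $K\vDash\Ttwo$, and feasible predicates are absolute between $K$ and $M$.
\item Such a $K$ satisfies $\Stwo$ provided that the following holds for every feasible predicate $\pi$. Whenever $u,y_0\in K$, $y_0\leq u$ and $\pi(0,y_0,u)$, there are $x\leq|u|$ and $y\leq u$ in $K$ such that $\pi(x,y,u)$ holds, and either $x=|u|$ or no $y'\leq u$ in $K$ satisfies $\pi(x+1,y',u)$.
\item $\Stwo$ is polynomially simulated by a finite fragment of itself. There is a feasible predicate $\mu$ such that, given a $\forall\Sigma^b_{i+1}$ sentence $\sigma$, one can find in polynomial time a number $e$, an $\Stwo$-proof of $\sigma\Rightarrow\forall x\exists y\,\mu(\underline e,x,y)$, and a $\Ttwo$-proof of the converse implication.
\end{enumerate}
Fact (B2) says that length induction for strict $\Sigma^b_{i+1}$ formulas suffices. Fact (B3) comes from the usual partial truth definitions: their Tarski clauses are fixed theorems, and one instance is used for each subformula. None of these facts is needed for Theorem~\ref{thm:collection} or Theorem~\ref{thm:cut}.

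\section{Forcing interpretations}\label{sec:forcing}

We need only a special case of the framework of \cite[Section 1]{KWY} and \cite[Section 3]{Kowalik}, in which the interpreted language is finite and relational. Equality counts as one of its relation symbols.

\begin{definition}
A \emph{forcing translation} of $\LL_1$ to $\LL_2$ is given by $\LL_2$-formulas defining a class of \emph{conditions}, a relation $q\tle p$ between conditions, a relation $p\Vdash v\dn$ (`$v$ is a valid name'), and a relation $p\Vdash R(\vv)$ for each symbol $R$ of $\LL_1$. The letters $p,q,r$ range over conditions. If $\vv$ lists the free variables of a compound formula, then $p$ forces that formula if $p\Vdash\vv\dn$ and, respectively,
\begin{align*}
\text{for }\neg\varphi:&\quad \forall q\tle p\ (q\nVdash\varphi),\\
\text{for }\varphi\Rightarrow\psi:&\quad \forall q\tle p\ \exists r\tle q\ (q\Vdash\varphi\ \Rightarrow\ r\Vdash\psi),\\
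\text{for }\forall x\,\varphi(x,\vv):&\quad \forall u\ \forall q\tle p\ \exists r\tle q\ (q\Vdash u\dn\ \Rightarrow\ r\Vdash\varphi(u,\vv)).
\end{align*}
\end{definition}

For a class $X$ of conditions, put $X^{\reg}=\{p:\forall q\tle p\,\exists r\tle q\,(r\in X)\}$. We call $X$ \emph{regular} if $X=X^{\reg}$. If $\tle$ is a preorder and $X$ is closed downwards, then $X^{\reg}$ is regular and contains $X$.

\begin{definition}
A forcing translation is a \emph{forcing interpretation of $T_1$ in $T_2$} if $T_2$ proves the following.
\begin{enumerate}[(F1)]
\item There is a condition, and $\tle$ is a preorder.
\item The classes $\{p:p\Vdash v\dn\}$ and $\{p:p\Vdash R(\vv)\}$ are regular, and $p\Vdash R(\vv)$ implies $p\Vdash\vv\dn$.
\item Every condition has an extension that forces some name to be valid.
\item Every condition forces the equality axioms of $\LL_1$ and the axioms of $T_1$.
\end{enumerate}
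\end{definition}

In our setting the schematic requirements of \cite{KWY} have finitely many instances up to renaming of variables. So for finite $T_1$ every forcing interpretation is polynomial in the sense of that paper, and we can quote the following result.

\begin{lemma}[{\cite[Corollary 1.15]{KWY}, \cite[Lemma 3.6]{Kowalik}}]\label{lem:sound}
Fix a forcing interpretation of a finite theory $T_1$ in $T_2$. Some polynomial-time algorithm turns every $T_1$-proof of a sentence $\sigma$ into a $T_2$-proof of $\forall p\,(p\Vdash\sigma)$.
\end{lemma}

For finite $T_1$, clause (F4) is a single sentence. Any proof of it will do, so we may verify it semantically. Let $M\vDash T_2$ be countable. A filter $G$ of conditions is \emph{generic} if it meets every dense class definable in $M$ with parameters. Every condition belongs to a generic filter. If $X$ is definable and closed downwards, then $G$ meets $X^{\reg}$ exactly when it meets $X$. The universe of the structure $M[G]$ consists of the names forced to be valid by members of $G$, and $R(\vv)$ holds in it if some member of $G$ forces $R(\vv)$.

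\begin{lemma}\label{lem:generic}
Suppose that $T_2$ proves \textup{(F1)--(F3)}. Then $M[G]\vDash\varphi(\vv)$ if and only if some $p\in G$ forces $\varphi(\vv)$. If a sentence $\sigma$ holds in every such $M[G]$, then $T_2\vdash\forall p\,(p\Vdash\sigma)$.
\end{lemma}

\begin{proof}
This is the usual truth lemma. By induction on $\varphi$, the class of conditions forcing $\varphi(\vv)$ is regular. So a condition that makes $\vv$ valid but does not force $\varphi(\vv)$ has an extension forcing $\neg\varphi(\vv)$. If it does not force $\varphi\Rightarrow\psi$, it has an extension forcing $\varphi$ and $\neg\psi$. If it does not force $\forall x\,\varphi$, it has an extension forcing $\neg\varphi(u)$ for some $u$. These density statements give the first claim by induction on $\varphi$. For the second, suppose that $p\nVdash\sigma$ in a countable $M\vDash T_2$. A generic filter containing an extension of $p$ that forces $\neg\sigma$ makes $\sigma$ false in $M[G]$. Now apply the completeness theorem.
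\end{proof}

\section{A two-step construction}\label{sec:main}

Recall the model-theoretic proof that $\bso$ is $\Pi_2$-conservative over $\idz$. Let $a\geq2$ be a counterexample to a $\Pi_2$ sentence in a model of $\idz$. By compactness, pass to an elementary extension in which $a$ can be squared $c$ times for some $c>\omega$. The numbers bounded by standard powers of $a$ then form a proper initial segment. This segment satisfies $\bso$, and $a$ is still a counterexample in it.

The extension cannot be omitted, because the standard powers of $a$ may be cofinal in the original model. Following \cite{Kowalik}, we want to obtain it as a generic ultrapower. There, the conditions are unbounded sets, the names are functions, and \L{}o\'s's theorem is proved for bounded formulas by taking least witnesses. In a first-order theory we cannot quantify over such sets and functions. Moreover, least witnesses need not exist for unbounded formulas.

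We therefore take the ultrapower over the class of all sequences $w$, and let $w[0]$ tend to infinity in $N$. The names are just the coordinates $w\mapsto w[v]$. A condition restricts only boundedly many coordinates, so there is always an unused coordinate in which a witness can be stored. The predicate $\II$ will hold of the coordinates that stay bounded in $N$. We define it by passing to a regular class, which makes the case distinctions of \cite{KWY,Kowalik} unnecessary.

\subsection{Coordinate ultrapower}

Fix $\LL$ and the formulas occurring in $\Seq(N)$. We may assume that $\LL$ is relational. Let $S$ be a new binary relation symbol, and write $S_p$ for the class $\{w:S(p,w)\}$. For $\vv=(v_1,\dots,v_n)$, write $w[\vv]$ for $(w[v_1],\dots,w[v_n])$. Consider the following sentences, where $\varphi$ is an $\LL$-formula with $n$ free variables and $p,q$ range over all objects:
\begin{align*}
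\Top:&\quad \exists p\,\forall w\ S(p,w),\\
\Ext_\varphi:&\quad \forall p\ \forall\vv\in N\ \exists q\ \forall w\ \bigl(S(q,w)\Leftrightarrow S(p,w)\wedge\varphi(w[\vv])\bigr).
\end{align*}
For a finite set $\Phi$ of $\LL$-formulas, the theory $B(\Phi)$ consists of $\Seq(N)$, $\Top$, and the sentences $\Ext_\psi$ and $\Ext_{\neg\psi}$ for all subformulas $\psi$ of members of $\Phi$. Our first lemma says that these assumptions about $S$ are cheap to satisfy.

\begin{lemma}\label{lem:defineS}
Given $\Phi$, one can find in polynomial time an $\LL$-formula $S^\Phi(p,w)$, together with proofs from $\Seq(N)$ of the axioms of $B(\Phi)$ with $S^\Phi$ substituted for $S$.
\end{lemma}

\begin{proof}
Let $\varphi_1,\dots,\varphi_m$ be the formulas for which $\Ext$ is required, and let $\varphi_l$ have $n_l$ free variables. In this proof a standard number $l$ also denotes the $l$-th successor of $0$ in $N$. Put
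\begin{align*}
C(e,w)&:=\bigwedge_{l=1}^m\Bigl(e[0]=l\ \Rightarrow\ \varphi_l\bigl(w[e[1]],\dots,w[e[n_l]]\bigr)\Bigr),\\
S^\Phi(p,w)&:=\forall j\,\bigl(j<p[0]\ \Rightarrow\ C(p[1][j],w)\bigr).
\end{align*}
Thus $p$ codes a list of $p[0]$ constraints on $w$. Any $p$ with $p[0]=0$ witnesses $\Top$.

To prove $\Ext_{\varphi_l}$, take $p$ and $\vv$. By $n_l+1$ applications of (S2), there is $e$ with $e[0]=l$ and $e[j]=v_j$ for $1\leq j\leq n_l$. The elements $1,\dots,m$ of $N$ are distinct, so $C(e,w)$ is equivalent to $\varphi_l(w[\vv])$. Let $k=p[0]$ if $p[0]\in N$, and $k=0$ otherwise. By (S2) there is $s$ with $s[k]=e$ and $s[j]=p[1][j]$ for all $j<k$. Two more applications give $q$ with $q[0]=k+1$ and $q[1]=s$. This $q$ is as required. All the formulas involved, and the number of steps, are polynomial in the size of $\Phi$.
\end{proof}

We abbreviate $\exists j\in N\,\forall w\in S_p\,(j<w[0]\Rightarrow\chi(w))$ by $\forall^\infty w\in S_p\,\chi(w)$. Since $N$ is linearly ordered, this quantifier commutes with conjunction. For an $\LL$-formula $\varphi$, we write $p\alm\varphi(\vv)$ for $\forall^\infty w\in S_p\,\varphi(w[\vv])$.

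\begin{definition}
The forcing translation $\tau_1$ of $\LL\cup\{\II\}$ to $\LL\cup\{S\}$ is defined as follows.
\begin{enumerate}[(i)]
\item $p$ is a condition if $S_p$ is unbounded and has a support. \emph{Unbounded} means that for every $j\in N$ there is $w\in S_p$ with $j<w[0]$. A \emph{support} is an element $k\in N$ such that any two sequences which agree at all indices below $k$ are both in $S_p$ or both outside it.
\item $q\tle p$ if $S_q\subseteq S_p$.
\item $p\Vdash v\dn$ if $v\in N$.
\item For $R$ in $\LL$, including equality, $p\Vdash R(\vv)$ if $\vv\in N$ and $p\alm R(\vv)$.
\item $p\Vdash\II(v)$ if $v\in N$ and $p\in X_v^{\reg}$, where $X_v$ is the class of conditions $q$ such that $\exists j\in N\ \forall^\infty w\in S_q\ (w[v]<j)$.
\end{enumerate}
\end{definition}

The next lemma is the analogue of \cite[Lemma 4.3]{Kowalik}, now for formulas of arbitrary complexity.

\begin{lemma}\label{lem:los}
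Given an $\LL$-formula $\varphi$, one can find in polynomial time a proof in $B(\{\varphi\})$ that, for all conditions $p$ and all $\vv\in N$,
\begin{equation}\label{eq:los}
p\Vdash\varphi(\vv)\ \Leftrightarrow\ p\alm\varphi(\vv).
\end{equation}
\end{lemma}

\begin{proof}
For each subformula $\psi$ of $\varphi$ we first prove three facts.
\begin{enumerate}[(a)]
\item If $q\tle p$ and $p\alm\psi(\vv)$, then $q\alm\psi(\vv)$.
\item No condition $p$ satisfies both $p\alm\psi(\vv)$ and $p\alm\neg\psi(\vv)$.
\item If $p\not\alm\psi(\vv)$, then $q\alm\neg\psi(\vv)$ for some $q\tle p$. If $p\not\alm\neg\psi(\vv)$, then $q\alm\psi(\vv)$ for some $q\tle p$.
\end{enumerate}
Fact (a) is immediate, and (b) holds because $S_p$ is unbounded. For the first half of (c), the axiom $\Ext_{\neg\psi}$ gives $q$ with $S_q=\{w\in S_p:\neg\psi(w[\vv])\}$. This class is unbounded by the hypothesis. Any element of $N$ above $\vv$ and above a support of $S_p$ is a support of $S_q$. So $q$ is a condition. The second half is proved in the same way from $\Ext_\psi$.

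We now prove \eqref{eq:los} for the subformulas of $\varphi$, in order of increasing size. For atoms it holds by definition.

\emph{Negation.} By \eqref{eq:los} for $\psi$, the condition $p$ forces $\neg\psi$ exactly when no $q\tle p$ satisfies $q\alm\psi$. By (a)--(c), this is equivalent to $p\alm\neg\psi$.

\emph{Implication.} Suppose that $p\alm\psi\Rightarrow\theta$. Every $q\tle p$ with $q\alm\psi$ then satisfies $q\alm\theta$, so $p\Vdash\psi\Rightarrow\theta$. Suppose instead that $p\not\alm\psi\Rightarrow\theta$. By (c) there is $q\tle p$ with $q\alm\psi$ and $q\alm\neg\theta$. Then $q$ forces $\psi$, and by (a) and (b) no extension of $q$ forces $\theta$. Hence $p\nVdash\psi\Rightarrow\theta$.

\emph{Universal quantifier.} Suppose that $p\alm\forall x\,\psi(x,\vv)$. Then $q\alm\psi(u,\vv)$ for all $q\tle p$ and $u\in N$, so $p\Vdash\forall x\,\psi(x,\vv)$. Suppose instead that $p\not\alm\forall x\,\psi(x,\vv)$. Choose $u\in N$ above $0$, above $\vv$, and above a support of $S_p$. Given $j\in N$, take $w\in S_p$ and $x$ such that $j<w[0]$ and $\neg\psi(x,w[\vv])$. By (S2) there is $w'$ which agrees with $w$ below $u$ and has $w'[u]=x$. Then $w'\in S_p$, $j<w'[0]$, and $\neg\psi(w'[u],w'[\vv])$. This shows that $p\not\alm\psi(u,\vv)$. By (a)--(c), some $q\tle p$ has no extension forcing $\psi(u,\vv)$. Hence $p\nVdash\forall x\,\psi(x,\vv)$.

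Facts (a)--(c) and each of the three cases are instances of fixed templates. We fill in a constant number of templates for each subformula, and each instance of \eqref{eq:los} is derived only once. So the construction takes polynomial time.
\end{proof}

Let $\Phi_0$ be the fixed finite set consisting of $\Seq(N)$, the equality axioms of $\LL$, an atom for each symbol of $\LL$, and the formulas $x\in N$, $x<y$, $x=0$ and $y=x+1$.

\begin{lemma}\label{lem:tau1}
$\tau_1$ is a forcing interpretation of $\PC(N)$ in $B(\Phi_0)$.
\end{lemma}

\begin{proof}
The class given by $\Top$ has support $0$, and it is unbounded by (S2). This gives (F1). Clause (F3) holds because $0\in N$. In (F2), regularity is trivial for validity. It follows from (a)--(c) above for the symbols of $\LL$. It holds for $\II$ because $X_v$ is closed downwards.

For (F4) we use Lemma~\ref{lem:generic}. By Lemma~\ref{lem:los}, a formula $\varphi\in\Phi_0$ holds of $\vv$ in $M[G]$ exactly when $p\alm\varphi(\vv)$ for some $p\in G$. In particular, $M[G]$ satisfies $\Seq(N)$ and the equality axioms of $\LL$. Also, $\II(v)$ holds in $M[G]$ exactly when there are $p\in G$ and $j\in N^M$ with $\forall^\infty w\in S_p\,(w[v]<j)$. In that case call $j$ a \emph{bound} for $v$.

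Suppose that $j$ is a bound for $v$. Then $v\in N$ holds in $M[G]$. If $u=v$ or $u<v$ holds in $M[G]$, then $j$ is also a bound for $u$, because $G$ is directed. If $u=v+1$ holds there, then $j+1$ is a bound for $u$. The least element of $N$ in $M[G]$ has the bound $1$. So $\II$ respects equality and is a cut of $N$.

Finally, consider the name $0$, that is, the coordinate $w\mapsto w[0]$. By the definition of $\forall^\infty$, it denotes an element of $N$ in $M[G]$. It has no bound, since $S_p$ is unbounded for every condition $p$. So $\II$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Let $\delta$ be a proof of an $\LL$-sentence $\sigma$ in $T+\PC(N)$. Let $\alpha$ be the conjunction of the axioms of $T$ used in $\delta$, and let $\rho$ be $\alpha\Rightarrow\sigma$. The deduction theorem gives a proof of $\rho$ from $\PC(N)$. By Lemmas~\ref{lem:sound} and~\ref{lem:tau1}, we obtain a proof of $\forall p\,(p\Vdash\rho)$ in $B(\Phi_0)$.

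Put $\Phi=\Phi_0\cup\{\rho\}$. Conditions exist, and $\rho$ has no free variables, so $p\alm\rho$ is equivalent to $\rho$. Lemma~\ref{lem:los} therefore yields a proof of $\rho$ in $B(\Phi)$. Substitute $S^\Phi$ for $S$ in this proof and add the proofs from Lemma~\ref{lem:defineS}. The result is a proof of $\rho$ from $\Seq(N)$. Adding a fixed $T$-proof of $\Seq(N)$ and the conjuncts of $\alpha$, we obtain a $T$-proof of $\sigma$. This is a constant number of polynomial-time steps.
\end{proof}

\subsection{Definable cut}

We treat collection in slightly greater generality than Theorem~\ref{thm:collection} requires. Let $T$ be $\idz$, extended by any set of $\Pi_1$ sentences and by the totality of a function $f$. We assume that $f$ has a $\Delta_0$ graph and is nondecreasing, provably in $T$. For $\idz$ itself take $f(x)=x$. The theories $\idz+\Omega_1$ and $\idz+\mathsf{exp}$ are also of this form.

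Add a constant $\mathsf a$ to the language. Call $w$ a \emph{$c$-ladder} if $w[j]\geq\mathsf a+2$ for all $j\leq c$, and
\[
w[l]\geq\max\bigl(w[j]^2,\,f(w[j])\bigr)\qquad\text{whenever } j<l\leq c.
\]
Let $N_1$ be the class of all $c$ for which a $c$-ladder exists. By (S2) there is a $0$-ladder, and a $c$-ladder can be extended to a $(c+1)$-ladder by the value $\max(w[c]^2,f(w[c]))$. A $c$-ladder is also a $j$-ladder for each $j\leq c$. So $T$ proves that $N_1$ is a cut of $\nn$, and hence it proves $\Seq(N_1)$.

\begin{lemma}\label{lem:ladder}
Given a proof in $T+\bso$ of a sentence $\forall\xx\,\exists\yy\,\varphi$ with $\varphi$ bounded, one can find in polynomial time a proof in $T+\PC(N_1)$ of $\forall\xx\leq\mathsf a\ \exists\yy\,\varphi$.
\end{lemma}

\begin{proof}
We describe the new proof. Choose $c\in N_1\setminus\II$ and a $c$-ladder $w$, and put
\[
K=\{x:\exists j\in\II\ (x\leq w[j])\}.
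\]
If $j\in\II$, then $j+1\in\II$ and $j+1<c$. It follows that $K$ is an initial segment which contains $\mathsf a$, $0$ and $1$, is closed under $+$, $\cdot$ and $f$, and lies below $w[c]$. This part of the proof is fixed.

Next we prove, for each bounded formula occurring in the axioms used or in the conclusion, that it is equivalent to its relativization to $K$ for arguments in $K$. This takes one template for each subterm, to show that its value is in $K$, and one for each subformula. It follows that the $\Pi_1$ axioms and the totality of $f$ hold in $K$.

Consider an induction axiom for a bounded formula $\theta$, with parameters in $K$. If $\theta$ fails at an element of $K$, then the least number at which it fails exists by $\idz$ and belongs to $K$. So the axiom holds in $K$.

Consider a collection axiom. Suppose that $u$ and the parameters are in $K$, and that $K$ satisfies $\forall x\leq u\,\exists\overline z\,\theta(x,\overline z)$, where $\theta$ is bounded. The bounded formula
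\[
\chi(v):=\forall x\leq u\ \exists\overline z\leq v\ \theta(x,\overline z)
\]
holds for every $v\notin K$, and in particular for $v=w[c]$. By $\idz$ there is a least $v$ with $\chi(v)$. If $v\notin K$, then $v>0$ and $v-1\notin K$, contradicting minimality. So $v\in K$, and the axiom holds in $K$.

Each of the last two paragraphs is a template. We thus have short proofs of the relativizations to $K$ of all the axioms used in the given proof. Relativizing that proof shows that $K$ satisfies $\forall\xx\,\exists\yy\,\varphi$. Since $\mathsf a\in K$ and $\varphi$ is absolute, the desired sentence follows.
\end{proof}

\subsection{Generic hull}

For length induction, we build a substructure instead of an initial segment. As with the generic cut in \cite[Section 4.2]{Kowalik}, a condition carries a budget $k$ lying above a cut that is closed under multiplication. Meeting a requirement will replace the budget by a fixed root of it.

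Fix $i$, let $\mu$ be as in (B3), and add constants $\mathsf e,\mathsf x$ to the language. Let $T_1$ be the finite fragment of $\Stwo$ from (B3), and let $T_2$ be $\Ttwo$, each extended by the axiom
\begin{equation}\label{eq:counter}
\forall y\ \neg\mu(\mathsf e,\mathsf x,y).
\end{equation}
Put $a=\langle\mathsf e,\mathsf x\rangle+2$, so that $|a|\geq2$. Let $N_2$ be the class of all $k$ such that $|a|^k\leq|z|$ for some $z$. It is a cut of $\nn$, because $|z\#a|>|z|\cdot|a|$. Hence $T_2$ proves $\Seq(N_2)$.

We work in $T_2+\PC(N_2)$. By Solovay's method of shortening cuts, the classes
\[
I'=\{x:\forall y\in\II\ (x+y\in\II)\}\quad\text{and}\quad I=\{x:\forall y\in I'\ (xy\in I')\}
\]
are cuts, $I\subseteq I'\subseteq\II$, and $I$ is closed under addition and multiplication.

Consider Turing machines with read-only inputs and a fixed $\Sigma^p_i$-complete oracle (no oracle if $i=0$). We code them so that combining machines and inserting binary constants increases the total length of the codes only linearly. For $k\in N_2$, let $P_k(b)$ be the set of outputs of the machines with code at most $k$ that halt on input $(a,b)$ within $|a|^k$ steps. These sets increase with $k$, and the members of $P_k(b)$ have length at most $|a|^k$. Put $P_I(b)=\bigcup_{j\in I}P_j(b)$.

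\begin{lemma}\label{lem:hull}
For every feasible function $g$ there is $D\in\omega$ such that $T_2$ proves the following, for all $k\geq2$ with $k^D\in N_2$.
\begin{enumerate}[(a)]
\item If $\xx\in P_k(b)$, then $g(a,\xx)\in P_{k^D}(b)$.
\item If $b'\in P_k(b)$, then $P_k(b')\subseteq P_{k^D}(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we combine a standard number of machines with codes at most $k$ and one fixed machine. The new code has length $O(|k|)$, and the new running time is polynomial in $|a|^k$. For large enough $D$, they are at most $k^D$ and $|a|^{k^D}$ respectively.
\end{proof}

Hence $P_I(b)$ contains $a$ and is closed under the feasible functions, and $b'\in P_I(b)$ implies $P_I(b')\subseteq P_I(b)$. Call $b$ \emph{short} if $|b|\leq|a|^j$ for some $j\in I$. All members of $P_I(b)$ are short. If $b$ is short, then $b\in P_I(b)$, as witnessed by a machine that copies its input.

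\begin{definition}
The forcing translation $\tau_2$ of the relational form of the language of $T_1$ is defined as follows.
\begin{enumerate}[(i)]
\item A condition is a pair $(b,k)$ such that $b$ is short and $k\in N_2\setminus I$.
\item $(b',k')\tle(b,k)$ if $P_I(b)\subseteq P_I(b')$ and $P_{k'}(b')\subseteq P_k(b)$.
\item $p\Vdash v\dn$ if $p\in Y_v^{\reg}$, where $Y_v$ is the class of conditions $(b,k)$ with $v\in P_I(b)$.
\item $p\Vdash R(\vv)$ if $p\Vdash\vv\dn$ and $R(\vv)$ is true.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:tau2}
$\tau_2$ is a forcing interpretation of $T_1$ in $T_2+\PC(N_2)$.
\end{lemma}

\begin{proof}
Conditions exist because $I\neq N_2$. Each $Y_v$ is closed downwards, and $Y_0$ contains all conditions. So (F1)--(F3) hold, and we may use Lemma~\ref{lem:generic}.

Let $M$ be a countable model of $T_2+\PC(N_2)$, and let $G$ be generic. Then $M[G]$ is the substructure of $M$ with universe
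\[
K=\bigcup_{(b,k)\in G}P_I(b).
\]
The union is directed, so $K$ contains $a$ and is closed under the feasible functions. In particular, it contains $\mathsf e$ and $\mathsf x$. By (B1), it satisfies $\Ttwo$ and \eqref{eq:counter}. Moreover,
\begin{equation}\label{eq:inside}
K\subseteq P_k(b)\qquad\text{for every }(b,k)\in G.
\end{equation}
Indeed, every $v\in K$ belongs to $P_I(b')$ for some $(b',k')\tle(b,k)$ in $G$, and $P_I(b')\subseteq P_{k'}(b')\subseteq P_k(b)$.

It remains to verify the criterion in (B2). Let $\pi$ be a feasible predicate, and let $u,y_0\in K$ satisfy $y_0\leq u$ and $\pi(0,y_0,u)$. Choose $p\in G$ that belongs to $Y_u$ and $Y_{y_0}$, and let $(b,k)$ be any extension of $p$. Let $l=\lfloor k^{1/E}\rfloor$, where $E\in\omega$ will be specified below and depends only on $\pi$. Since $(l+1)^E>k$ and $I$ is closed under multiplication, we have $l\in N_2\setminus I$.

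Run the following search, whose states are pairs $(x,y)$.
\begin{quote}
Start at $(0,y_0)$. If $x<|u|$ and $P_l(\langle b,x,y\rangle)$ contains some $y'\leq u$ with $\pi(x+1,y',u)$, then move to $(x+1,y')$ for the least such $y'$. Otherwise stop.
\end{quote}
The search has at most $|u|\leq|a|^l$ rounds. Each round simulates $l+1$ machines for $|a|^l$ steps and evaluates $\pi$ at most $l+1$ times. The numbers $b,u,x,y$ all have length at most $|a|^l$. So the total time is polynomial in $|a|^l$, and the computation exists in $M$. By induction for feasible predicates, every state satisfies $x\leq|u|$, $y\leq u$ and $\pi(x,y,u)$.

Let $(x,y)$ be the final state, and put $b'=\langle b,x,y\rangle$. A machine computing $b'$ from $(a,b)$ needs only a fixed program, the constant $l$, and the codes of machines producing $u$ and $y_0$. Those two codes can be taken in $I$, so they are below $l$. Therefore $b'\in P_{l^{D_0}}(b)$ for some $D_0\in\omega$ that depends only on $\pi$. Set $E=D_0D$, with $D$ as in Lemma~\ref{lem:hull}(b). Then
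\[
P_l(b')\subseteq P_{l^{D_0}}(b')\subseteq P_{l^E}(b)\subseteq P_k(b).
\]
The number $b'$ is short, because $b$ and $u$ are short, $x\leq|u|$ and $y\leq u$. Hence $b,x,y\in P_I(b')$, and so $P_I(b)\subseteq P_I(b')$. Thus $(b',l)$ is a condition extending $(b,k)$.

We have shown that a certain definable class is dense below $p$. It consists of the conditions $(b',l)$ for which there are $x\leq|u|$ and $y\leq u$ in $P_I(b')$ such that $\pi(x,y,u)$ holds, and either $x=|u|$ or no $y'\leq u$ in $P_l(b')$ satisfies $\pi(x+1,y',u)$. One of these conditions belongs to $G$. By \eqref{eq:inside}, its $x$ and $y$ are as required in (B2).
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:collection}]
We prove that $T+\bso$ is polynomially simulated by $T$ with respect to $\Pi_2$ sentences, for every theory $T$ as in Section~4.2. Given a proof of $\forall\xx\,\exists\yy\,\varphi$ in $T+\bso$, Lemma~\ref{lem:ladder} produces a proof of $\forall\xx\leq\mathsf a\,\exists\yy\,\varphi$ in $T+\PC(N_1)$. Theorem~\ref{thm:cut} turns it into a proof in $T$. The constant $\mathsf a$ does not occur in the axioms of $T$, so we can replace it by a variable and generalize. Every tuple has an upper bound, and the original sentence follows.
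\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:buss}]
Take an $\Stwo$-proof of a $\forall\Sigma^b_{i+1}$ sentence $\sigma$, and let $e$ be the number given by (B3). From the proof of $\forall x\exists y\,\mu(\underline e,x,y)$ and the axiom \eqref{eq:counter}, we get a $T_1$-proof of $\mathsf e\neq\underline e$. By Lemmas~\ref{lem:sound} and~\ref{lem:tau2}, we get a proof in $T_2+\PC(N_2)$ that every condition forces $\mathsf e\neq\underline e$.

Let $\nu_e(v)$ be the relational form of $v=\underline e$. There is a short proof that $\nu_e(v)$ implies $\forall p\,(p\Vdash\nu_e(v))$. It is built by recursion on the binary digits of $e$, with one template per digit. The template uses the fixed fact that, if $v'$ is valid and $v=2v'+d$ with $d\in\{0,1\}$, then $v$ is valid and this equation is forced. Consequently, if $\mathsf e=\underline e$ is true, then it is forced. Conditions exist, and none forces both a sentence and its negation. So we have a proof of $\mathsf e\neq\underline e$ in $T_2+\PC(N_2)$.

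Theorem~\ref{thm:cut} turns this into a $T_2$-proof. Discharge the hypothesis \eqref{eq:counter}, substitute $\underline e$ for $\mathsf e$, and replace $\mathsf x$ by a variable. This gives a $\Ttwo$-proof of $\forall x\exists y\,\mu(\underline e,x,y)$, and then of $\sigma$ by (B3).
\end{proof}

Together with Theorem~\ref{thm:kwy}, the next statement answers the question of Clote, H\'ajek and Paris for all $n$.

\begin{corollary}\label{cor:pv}
$\pv$ proves that $\bso$ is $\Pi_2$-conservative over $\idz$.
\end{corollary}

\begin{proof}
The algorithm for Theorem~\ref{thm:collection}, including the one behind Lemma~\ref{lem:sound}, has a constant number of stages. Each stage copies a fixed proof, performs a substitution, or appends filled-in templates while running through a list of subterms, subformulas or proof lines. The proofs obtained from Lemma~\ref{lem:generic} are among the fixed ones, so the completeness theorem does not have to be formalized. In each stage, the assertion that the text produced so far is a proof of the intended formulas is a polynomial-time predicate. It is proved by induction on the number of items processed, which is available in $\pv$. This is the same formalization as in \cite{KWY}.
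\end{proof}

Theorem~\ref{thm:cut} is not confined to weak theories. As an illustration, we consider two conservation theorems for choice principles from \cite[Section IX.4]{Simpson}. For $\Sigma^1_1$ collection, feasible conservation proofs were obtained earlier by Sato \cite{Sato} by a different method, and we do not claim that the following is beyond the reach of that method.

\begin{corollary}
For $k=1,2$, the theory $\Sigma^1_{k+1}\text{-}\mathsf{AC}_0$ is polynomially simulated by $\Pi^1_k\text{-}\mathsf{CA}_0$ with respect to $\Pi^1_{k+2}$ sentences.
\end{corollary}

\begin{proof}
View second-order arithmetic as a one-sorted theory with extensional equality for sets. Coding sequences by columns gives $\Seq(\nn)$. Using a universal $\Pi^1_k$ formula $\mu$, we may assume that both theories are finitely axiomatized and that the sentence proved is $\forall X\exists Y\,\mu(\underline e,X,Y)$. Add constants $\mathsf e,\mathsf A$, and assume $\forall Y\,\neg\mu(\mathsf e,\mathsf A,Y)$.

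By \cite[Theorems VII.6.9 and VII.7.4]{Simpson}, $\Pi^1_k\text{-}\mathsf{CA}_0$ proves that every set belongs to a countable coded $\beta_k$-model, that is, a coded $\omega$-model for which $\Sigma^1_k$ formulas are absolute. Let $N$ be the class of all $c$ for which there is a sequence $W_0,\dots,W_c$ of such models, with $\mathsf A\in W_0$ and $W_j\in W_l$ whenever $j<l\leq c$. This class is a cut, since any such sequence itself belongs to a coded $\beta_k$-model. By Theorem~\ref{thm:cut}, we may assume $\PC(N)$. Take such a sequence with $c\notin\II$, and let $\mathcal X$ be the union of the $W_j$ for $j\in\II$. Then $(\nn,\mathcal X)$ satisfies $\mathsf{ACA}_0$, and $\Sigma^1_k$ formulas are absolute for it. So it satisfies $\forall Y\,\neg\mu(\mathsf e,\mathsf A,Y)$.

Suppose that it satisfies $\forall x\exists Y\,\pi(x,Y)$, where $\pi$ is $\Pi^1_k$ with parameters in $W_{j_0}$ and $j_0\in\II$. The statement `$j_0\leq j\leq c$ and $W_j\vDash\forall x\exists Y\,\pi$' is arithmetical in the sequence and the parameters. It holds for all $j\leq c$ outside $\II$, so the least $j$ satisfying it lies in $\II$. For each $x$, choose the witness in $W_j$ with the least index. The resulting sequence of sets is arithmetical in $W_j$, and therefore belongs to $W_{j+1}\subseteq\mathcal X$. Thus $(\nn,\mathcal X)\vDash\Sigma^1_{k+1}\text{-}\mathsf{AC}_0$.

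This is a fixed interpretation that is the identity on numbers. Relativizing the given proof to it yields $\mathsf e\neq\underline e$, and we finish as in the proof of Theorem~\ref{thm:buss}.
\end{proof}

The proof of Theorem~\ref{thm:cut} uses no induction, but it depends on (S2) both to code conditions and to store witnesses. By compactness, adding a proper cut is conservative even when only the order is available. We do not know the cost of removing it in that generality.

\begin{question}
Suppose that $T$ proves (S1) for a definable order on $N$, but has no coding of sequences. Can $T+\PC(N)$ have non-elementary speedup over $T$?
\end{question}

\end{document}
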